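# A criterion for Gorensteinness of invariant subrings of quantum algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient condition for the invariant subring of a filtered deformation of an arbitrary skew polynomial ring to be Auslander-Gorenstein and GKdim-Macaulay. We apply it to quantum Weyl algebras and enveloping algebras, and along the way prove the Shephard-Todd-Chevalley conjecture for quantum polynomial rings.

## 0. Introduction

The usual way to show that an invariant subring of a filtered algebra is Gorenstein is to lift this property from the associated graded ring. That method gives only sufficient conditions. Jing and Zhang used it to prove that $A^G$ is Auslander-Gorenstein and GKdim-Macaulay when $\operatorname{Gr}A$ is a skew polynomial ring with pairwise distinct parameters and $G$ acts with determinant 1 [JZ, 0.1]. They also gave a version [JZ, 3.5] using the homological determinant $\operatorname{hdet}$ of [JoZ]. Here we find the exact condition, for all parameters.

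Throughout, $k$ is a field, $A$ is a filtered $k$-algebra with $F_0=k$, and $G$ is a finite group of automorphisms of $A$ with $|G|\ne0$ in $k$. We always assume:

**(H)** $S=\operatorname{Gr}A$ is noetherian, Auslander-regular and GKdim-Macaulay, of GK-dimension $n$.

This holds for every skew polynomial ring $k_{p_{ij}}[x_1,\dots,x_n]$, where $x_ix_j=p_{ij}x_jx_i$ and the $x_i$ have arbitrary positive degrees.

Let $N$ be a normal subgroup of $G$. As in [CHR], the extension $A^G\subset A^N$ is *Galois* if there are $a_i,b_i\in A^N$ such that $\sum_i a_i\,g(b_i)$ is $1$ for $g\in N$ and $0$ for $g\notin N$. There is a smallest such $N$ (Lemma 1.2), which we call the *inertia subgroup* $I$. When $G$ preserves the filtration, $R$ denotes the subgroup generated by the elements that act on $S$ as quasi-reflections (Section 3).

**Theorem 0.1.** *Let $G$ consist of filtered automorphisms. Suppose that either*

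*(a) $S$ is a skew polynomial ring, or*

*(b) $k$ is algebraically closed of characteristic zero and $S$ has Hilbert series $(1-t)^{-n}$.*

*Then $R\subset I$, the ring $S^R$ is Auslander-regular, and the following are equivalent:*

1. *$A^G$ is Auslander-Gorenstein and GKdim-Macaulay;*
2. *$S^I$ is Gorenstein;*
3. *$\operatorname{hdet}_{S^R}g=1$ for all $g\in I$.*

For graded actions $I=G$. In that case the commutative statement is due to Watanabe [Wa], and noncommutative versions in characteristic zero are due to Kirkman, Kuzmanovich and Zhang [KKZ3]. For filtered algebras, the earlier results known to us ([JZ], [CWWZ], [CPWZ]) are sufficient conditions.

In terms of the ordinary determinant on $V=S_{\ge1}/S_{\ge1}^2$, we obtain the following extension of [JZ, 0.1].

**Corollary 0.2.** *In case (a), suppose that no $p_{ij}$ equals $-1$, or that $\operatorname{char}k=2$. If $\det g|_V=1$ for all $g\in I$, then $A^G$ is Auslander-Gorenstein and GKdim-Macaulay. The converse holds if no element of $G$ acts on $V$ as a pseudo-reflection.*

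For graded actions, Gorensteinness alone implies (1). In general the Macaulay condition cannot be deleted.

**Theorem 0.3.** *There is a filtered $\mathbb C$-algebra $A$, with $S$ a skew polynomial ring in four variables, and a group $G$ of filtered automorphisms of order $5$ with the following properties. The ring $A^G$ is Auslander-regular of global dimension $7$, but $A^G$ is not GKdim-Macaulay and $S^I$ is not Gorenstein.*

In Section 2 we define $\operatorname{hdet}$ on all of $\operatorname{Aut}(A)$. This gives a criterion that needs no hypothesis beyond (H).

**Theorem 0.4.** *Let $G$ be arbitrary, not necessarily preserving the filtration, and put*
$$\Omega=\{a\in A\mid g(a)=(\operatorname{hdet}g)^{-1}a\text{ for all }g\in G\}.$$
*Then $A^G$ is Auslander-Gorenstein and GKdim-Macaulay if and only if the $A^G$-bimodule $\Omega$ is invertible. This holds whenever $\operatorname{hdet}$ is trivial on $I$.*

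Case (b) of Theorem 0.1 requires the next result. It is Conjecture 0.2 of [KKZ2], where it was proved for skew polynomial rings and for abelian groups. A *quantum polynomial ring* is a noetherian AS-regular domain of global dimension $n$ with Hilbert series $(1-t)^{-n}$. Hypothesis (H) is not needed here.

**Theorem 0.5.** *Let $S$ be a quantum polynomial ring over an algebraically closed field of characteristic zero, and let $G$ be a finite group of graded automorphisms. Then $S^G$ has finite global dimension if and only if $G$ is generated by quasi-reflections.*

Jing and Zhang treated the quantum Weyl algebras $A_m(q,p_{ij})$ for generic $q$, and expected the same result for every $q$ [JZ, 0.4 and 5.2]. There is exactly one family of exceptions.

**Theorem 0.6.** *Let $A=A_m(q,p_{ij})$ with its standard filtration. Consider the condition*

$(*)$ *$q^2=-1\neq1$, and there is an even $j\le m$ such that $p_{ij}^2=-1$ for all $i<j$ and $p_{jl}^2=1$ for all $l>j$.*

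*If $(*)$ fails, then $A^G$ is Auslander-Gorenstein and GKdim-Macaulay for every $G$ consisting of filtered automorphisms. If $(*)$ holds, then $A^G$ is not Gorenstein for some such $G$ of order $2$.*

**Theorem 0.7.** *Let $L$ be a finite dimensional Lie algebra, and let $G$ consist of filtered automorphisms of $U(L)$. The following are equivalent:*

1. *$U(L)^G$ is Gorenstein;*
2. *$U(L)^G$ is Auslander-Gorenstein and GKdim-Macaulay;*
3. *$\operatorname{Sym}(L)^G$ is Gorenstein.*

*If $L$ is semisimple and $\operatorname{char}k=0$, these conditions hold if and only if $G\subset SL(L)$.*

**Definition 0.8.** A noetherian algebra $\Lambda$ is *Gorenstein* if it has finite injective dimension on both sides. Put $j(N)=\inf\{i\mid\operatorname{Ext}^i_\Lambda(N,\Lambda)\ne0\}$. A Gorenstein algebra is *Auslander-Gorenstein* if $j(N')\ge i$ for all finitely generated $N$ and all submodules $N'\subset\operatorname{Ext}^i_\Lambda(N,\Lambda)$. It is *Auslander-regular* if it also has finite global dimension. We call $\Lambda$ *GKdim-Macaulay* if $j(N)+\operatorname{GKdim}N=\operatorname{GKdim}\Lambda$ for all finitely generated $N\neq0$.

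## 1. Preliminary

We write $\dim$ for GK-dimension. Modules are finitely generated left modules unless stated otherwise, and we use the right-hand versions of all statements freely.

By (H), $S$ is an AS-regular domain of global dimension $n$ [Le, 4.8 and 6.3]. The algebra $A$ is a noetherian, Auslander-regular, GKdim-Macaulay domain with $\operatorname{gldim}A\le n=\dim A$ ([JZ, 1.2], [MR, 7.6.18]). Its units are scalars. GK-dimension is exact on $A$-modules, and $\dim M=\dim\operatorname{Gr}M$ for good filtrations [KL, Chapter 6].

Put $\Lambda=A^G$, $B=A*G$ and $e=|G|^{-1}\sum_g g\in B$. An *equivariant module* is a $B$-module, that is, an $A$-module with a compatible $G$-action. For a character $\psi$ of $G$, let $M_\psi=\{x\in M\mid gx=\psi(g)x\text{ for all }g\}$. Each $A_\psi$ is a $\Lambda$-bimodule summand of $A$. The ring $\Lambda$ is noetherian and $A$ is finite over it on both sides [Mo, 1.12 and 5.9]. If $G$ is filtered, then it acts faithfully on $S$ and $\operatorname{Gr}\Lambda=S^G$.

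**Lemma 1.1.** *For a $\Lambda$-module $N$ and an $A$-module $M$, we have $\dim_A(A\otimes_\Lambda N)=\dim_\Lambda N$ and $\dim_\Lambda M=\dim_AM$. GK-dimension is exact on $\Lambda$-modules.*

*Proof.* Neither restriction nor tensoring with a bimodule that is finite on both sides raises GK-dimension [MR, 8.3.14]. The equalities follow because $N$ is a summand of $A\otimes_\Lambda N$ and $M$ is a quotient of $A\otimes_\Lambda M$. Exactness follows by applying the right exact functor $A\otimes_\Lambda-$. $\square$

**Lemma 1.2.** *The inertia subgroup $I$ exists. A finite dimensional $G$-module $W$ satisfies $A\cdot(A\otimes W)^G=A\otimes W$ if and only if $I$ acts trivially on $W$. If $g$ fixes an algebra homomorphism $\varepsilon:A\to k$, then $g\in I$.*

*Proof.* Call $W$ unramified if it satisfies the stated equality. This class contains $k$ and is closed under direct sums and summands. It is also closed under tensor products. Indeed, for unramified $W$ and $W'$, multiplication into $A\otimes W\otimes W'$ gives
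$$(A\otimes W)(A\otimes W')=(A\otimes W)(A\otimes W')^G=A\,(A\otimes W)^G(A\otimes W')^G.$$
Let $I$ be the intersection of the kernels of all unramified modules. Every simple representation of a finite group occurs in a tensor power of any faithful one [St]. Hence the unramified modules are exactly the $G/I$-modules.

Now let $N$ be normal and $W=k[G/N]$. The invariants in $A\otimes W$ are the sums $\sum_{gN}g(b)\otimes gN$ with $b\in A^N$. They generate a $G$-stable submodule, which is everything exactly when it contains $1\otimes N$. This is the Galois condition with $a_i\in A$, and averaging over $N$ puts the $a_i$ in $A^N$. So $A^G\subset A^N$ is Galois if and only if $I\subset N$.

Finally, for $g\notin I$ we have $1=\sum a_i(b_i-g(b_i))$, so $\varepsilon g\ne\varepsilon$. $\square$

The following construction will be used several times. Let $M$ be equivariant, and let $P\to M^G$ be a resolution by finitely generated projective $\Lambda$-modules. Put
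$$K(M)=\operatorname{cone}(A\otimes_\Lambda P\to M).$$
The complex $K(M)^G$ is exact. So the homology modules $H_qK(M)$, $q\geq 0$, are equivariant modules without invariants.

## 2. Homological Determinant

**Lemma 2.1.** *The algebra $A$ has a finite resolution by finitely generated free $A^e$-modules, and $\operatorname{Ext}^i_{A^e}(A,A^e)=0$ for $i\ne n$. The bimodule $\Theta=\operatorname{Ext}^n_{A^e}(A,A^e)$ contains an element $\theta$ that is a basis on either side.*

*Proof.* For $S$ this is [RRZ, Lemma 1.2]. Lift a finite graded free $S^e$-resolution of $S$ to a filtered free $A^e$-resolution of $A$, and dualize. The associated graded complex has cohomology only in degree $n$. Hence so does the filtered complex, and $\operatorname{Gr}\Theta\cong\Theta_S$. Now lift a homogeneous generator of $\Theta_S$. $\square$

Any automorphism $g$ of $A$ acts semilinearly on $\Theta$. Since the units of $A$ are scalars, we can define a character of $\operatorname{Aut}(A)$ by
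$$g(\theta)=(\operatorname{hdet}g)^{-1}\theta.$$
It does not depend on the filtration, and it is the same for $A$ and $A^{op}$. For filtered $g$ it agrees with the homological determinant of [JoZ] and [JZ], because $\operatorname{Gr}\Theta\cong\Theta_S$ and $k\otimes_S\Theta_S\cong\operatorname{Ext}^n_S(k,S)$ equivariantly. Write $\chi=\operatorname{hdet}|_G$, so that $\Omega=A_{\chi^{-1}}$.

The next lemma replaces the local cohomology argument of [JoZ]. The idea of comparing the left and right duals of a bimodule comes from the theory of rigid dualizing complexes ([VdB], [YZ]).

**Lemma 2.2.** *If $M$ is equivariant and $M^G=0$, then $\operatorname{Ext}^q_A(M,A)_{\chi^{-1}}=0$ for all $q$.*

*Proof.* First consider $C=B/BeB$, an $A$-bimodule that is finite on both sides. Let $G$ act on $C$ by left multiplication, and on the outer bimodule $A\otimes A$ through the first factor. Bimodule maps are the central elements in the bimodule of left module maps, and also in the bimodule of right module maps. So there are two $G$-equivariant spectral sequences converging to $\operatorname{Ext}^{p+q}_{A^e}(C,A\otimes A)$, with second pages
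$$\operatorname{Ext}^p_{A^e}\big(A,\operatorname{Ext}^q_A(C,A)\otimes A\big)\quad\text{and}\quad\operatorname{Ext}^p_{A^e}\big(A,A\otimes\operatorname{Ext}^q_{A^{op}}(C,A)\big).$$
By Lemma 2.1, $\operatorname{RHom}_{A^e}(A,-)\cong\Theta\otimes^L_{A^e}-\,[-n]$. Both pages are therefore concentrated in $p=n$, and
$$\Theta\otimes_A\operatorname{Ext}^q_A(C,A)\cong\operatorname{Ext}^q_{A^{op}}(C,A)\otimes_A\Theta .$$

In the first spectral sequence, the bimodule structure on the coefficients comes from the right actions on $C$ and $A\otimes A$. These commute with $G$, so $G$ does not act on the left-hand copy of $\Theta$. In the second, it comes from the left actions, for which $G$ is semilinear. So $G$ acts naturally on the right-hand copy. Thus, as $G$-modules,
$$\operatorname{Ext}^q_A(C,A)\cong\operatorname{Ext}^q_{A^{op}}(C,A)\otimes\chi^{-1}.$$
On $\operatorname{Ext}^q_{A^{op}}(C,A)$ the group acts only through right module automorphisms of $C$. Since $eC=0$, this space has no invariants. This proves the lemma for $C$.

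A general $M$ with $M^G=0$ is a $C$-module. Choose an exact sequence $0\to M'\to C^r\to M\to0$ and use induction on $q$. $\square$

**Proposition 2.3.** *For every $\Lambda$-module $N$,*
$$\operatorname{Ext}^i_\Lambda(N,\Omega)=0\ \text{ unless }\ n-\dim N\le i\le n,\qquad\dim\operatorname{Ext}^i_\Lambda(N,\Omega)\le n-i.\tag{E1}$$
*On either side, $\operatorname{End}_\Lambda(\Omega)=\Lambda$ and $\operatorname{Ext}^i_\Lambda(\Omega,\Omega)=0$ for $i>0$. If $\Lambda$ is Gorenstein, then $\Omega$ has finite projective dimension on either side.*

*Proof.* For equivariant $M$, Lemma 2.2 gives $\operatorname{RHom}_A(K(M),A)_{\chi^{-1}}=0$. Since $\operatorname{Hom}_A(A\otimes_\Lambda P,A)_{\chi^{-1}}=\operatorname{Hom}_\Lambda(P,\Omega)$, we obtain isomorphisms of right $\Lambda$-modules
$$\operatorname{Ext}^i_A(M,A)_{\chi^{-1}}\cong\operatorname{Ext}^i_\Lambda(M^G,\Omega).$$
Taking $M=A\otimes_\Lambda N$ gives (E1), by Lemma 1.1 and the Auslander and Macaulay properties of $A$. Taking $M=A\otimes\chi$, for which $M^G=\Omega$, gives the second assertion.

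Thus $\Omega$ is a dualizing complex, and $D=\operatorname{RHom}_\Lambda(-,\Omega)$ is a duality of bounded derived categories [YZ, Section 1]. Hence $\operatorname{Ext}^i_\Lambda(\Omega,N)\cong\operatorname{Ext}^i_{\Lambda^{op}}(DN,\Lambda)$. As $DN$ has cohomology only in degrees $\ge0$, this vanishes for $i>\operatorname{injdim}\Lambda_\Lambda$. $\square$

By Morita theory and Proposition 2.3, $\Omega$ is invertible as soon as it is projective on both sides.

**Proposition 2.4.** *If $\chi|_I=1$, then $\Omega$ is invertible. The converse holds if every equivariant module without invariants has dimension at most $n-2$.*

*Proof.* Suppose $\chi|_I=1$. Lemma 1.2 gives $AA_\psi=A$ for $\psi=\chi^{\pm1}$. Averaging gives $A_{\psi^{-1}}A_\psi=\Lambda$, so $\Omega$ is invertible.

Conversely, let $\Omega$ be invertible. Then $A\otimes_\Lambda\Omega$ is a projective $A$-module. The multiplication map $A\otimes_\Lambda\Omega\to A\otimes\chi$ is bijective on invariants, so its kernel and cokernel have dimension at most $n-2$. The kernel is zero, because nonzero submodules of projective modules have dimension $n$. The cokernel then has projective dimension at most $1$ and grade at least $2$, so it is zero. Thus $A\Omega=A$, and $\chi|_I=1$ by Lemma 1.2. $\square$

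*Proof of Theorem 0.4.* Suppose $\Omega$ is invertible. Then $\operatorname{Ext}^i_\Lambda(N,\Omega)\cong\operatorname{Ext}^i_\Lambda(N,\Lambda)\otimes_\Lambda\Omega$, and tensoring with $\Omega$ preserves dimension. So (E1) holds with $\Lambda$ in place of $\Omega$. It follows that $\Lambda$ is Gorenstein, that $j(N)\ge n-\dim N$, and that the Auslander condition holds. By the double Ext spectral sequence, $N$ has a finite filtration whose factors are subquotients of the modules $\operatorname{Ext}^i(\operatorname{Ext}^i(N,\Lambda),\Lambda)$ with $i\ge j(N)$. Hence $\dim N\le n-j(N)$, and $\Lambda$ is GKdim-Macaulay.

Conversely, suppose $\Lambda$ has both properties, and let $N$ be a right $\Lambda$-module. A resolution $P\to N$ by finitely generated projectives satisfies $P\otimes_\Lambda\Omega\cong\operatorname{Hom}_\Lambda(\operatorname{Hom}(P,\Lambda),\Omega)$. Since $\Omega$ has finite injective dimension, this gives a convergent spectral sequence
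$$\operatorname{Ext}^p_\Lambda\big(\operatorname{Ext}^q_{\Lambda^{op}}(N,\Lambda),\Omega\big)\Longrightarrow\operatorname{Tor}^\Lambda_{q-p}(N,\Omega).$$
By hypothesis $\dim\operatorname{Ext}^q(N,\Lambda)\le n-q$, so the terms with $p<q$ vanish by (E1). Hence $\Omega$ is flat, and therefore projective, on the left. By symmetry it is also projective on the right, so it is invertible.

The last assertion is Proposition 2.4. $\square$

## 3. Quasi-reflections

From now on $G$ consists of filtered automorphisms. To treat all characteristics together, we lift eigenvalues to complex roots of unity and use Brauer characters. For a graded $G$-module $M$, let $Tr_M(g,t)$ be the series whose coefficient of $t^i$ is the character of $M_i$ at $g$.

If $M$ is a graded equivariant $S$-module, its minimal free resolution gives, as in [JiZ, 2.3],
$$Tr_M(g,t)=c_M(g,t)\,Tr_S(g,t),\qquad c_M(g,t)=\sum_i(-1)^i\,Tr_{\operatorname{Tor}_i^S(k,M)}(g,t).\tag{E2}$$
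Here $c_M(g,t)$ is a Laurent polynomial. Taking $M=k$ shows that $Tr_S(g,t)$ is rational. Let $o(g)$ be the order of its pole at $t=1$. Following [KKZ1], $g$ is a *quasi-reflection* if $o(g)=n-1$.

The next lemma and its proof are due to Li and Zhu [LZ, 3.7 and 3.8], who work with graded algebras in characteristic zero.

**Lemma 3.1.** *If $o(g)\le r$ for all $g\ne1$, then every equivariant $A$-module $M$ without invariants has $\dim M\le r$.*

*Proof.* Using a $G$-stable good filtration, we may replace $M$ by a graded $S$-module. Since $M^G=0$, we have $Tr_M(1,t)=-\sum_{g\ne1}Tr_M(g,t)$. By (E2), the right side has a pole of order at most $r$ at $t=1$. The order of the pole on the left is $\dim M$ [StZ, 2.2]. $\square$

Now let $S$ be a skew polynomial ring. Define a bicharacter $\beta$ of $\mathbb Z^n$ by $x^ax^b=\beta(a,b)x^bx^a$, and let $\Gamma$ be the quotient of $\mathbb Z^n$ by the radical of $\beta$. Then $S=\bigoplus_{\gamma\in\Gamma}S_\gamma$. We call $\gamma$ the *type* of a nonzero element of $S_\gamma$.

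**Lemma 3.2.** *Let $S$ be a skew polynomial ring and $g\in G$. Then $g$ permutes the spaces $S_\gamma$ through an automorphism of $(\Gamma,\beta)$. Over $\bar k$, the variables can be chosen to form cycles $y,gy,\dots,g^{c-1}y$, where the members of a cycle have distinct types and $g^cy=\lambda y$.*

*For such a cycle, let $y$ have degree $d$ and type $\gamma$. Put $\eta=1$ if $c$ is odd, and $\eta=\beta(g^{c/2}\gamma,\gamma)=\pm1$ if $c$ is even. Then*
$$Tr_S(g,t)=\prod_{\rm cycles}\frac1{1-\eta\lambda t^{cd}},\qquad\operatorname{hdet}g=\det g|_V\cdot\prod_{\rm cycles}\eta.\tag{E3}$$
*In the first formula $\eta\lambda$ is lifted to $\mathbb C$.*

*Proof.* Elements of $S_\gamma$ are normal. Conversely, let $f\ne0$ be normal and write $x_jf=fh$. Newton polytopes add under multiplication, so $h\in kx_j$. As this holds for every $j$, all monomials of $f$ have the same type. So the normal elements form the set $\bigcup S_\gamma$, and the first assertion follows.

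By averaging a projection, choose a $g$-stable complement to $S_{\ge1}^2$ in $S_{\ge1}$ that is graded by degree and by type. A bihomogeneous basis of it consists of skew-commuting generators. Comparing Hilbert series shows that $S$ is the skew polynomial ring on this basis. Diagonalizing $g^c$ on one component in each orbit of length $c$ produces the cycles.

Now $g$ permutes the monomials up to scalars. Those fixed up to a scalar are the products of powers of the elements $z=y\cdot gy\cdots g^{c-1}y$. We have
$$gz=\lambda\prod_{j=1}^{c-1}\beta(g^j\gamma,\gamma)\,z=\eta\lambda z,$$
since the factors for $j$ and $c-j$ are mutually inverse. This computes both the Brauer trace and the ordinary trace. The expansion of the latter in $t^{-1}$ has leading coefficient $(-1)^n(\operatorname{hdet}g)^{-1}$ [JoZ, 2.6 and 4.2]. Since a cycle has determinant $(-1)^{c-1}\lambda$, the second formula follows. $\square$

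**Lemma 3.3.** *Let $S$ be a skew polynomial ring, or as in Theorem 0.5. Then $o(g)\le n-1$ for $g\ne1$. If $g$ is a quasi-reflection, then $S$ is free over $S^{\langle g\rangle}$ on both sides.*

*Proof.* For quantum polynomial rings, the first assertion is [KKZ1, 1.7 and 1.8]. By [KKZ2, Theorem 0.3], an abelian group generated by quasi-reflections has a fixed ring of finite global dimension. Freeness then follows from [KKZ1, 1.10 and 1.11].

For skew polynomial rings we may extend scalars to $\bar k$. By (E3), $o(g)$ is the number of cycles with $\eta\lambda=1$. This proves the first assertion and leaves two kinds of quasi-reflection, as in [KKZ2].

In the first kind, $g$ multiplies one variable $y$ by a root of unity of order $r$ and fixes the others. Then $1,y,\dots,y^{r-1}$ is a basis.

In the second kind, there is one cycle $y,y'$ of length 2, it has $\eta\lambda=1$, and all other variables are fixed. So $y$ and $y'$ commute with each other variable by the same scalar. Their types differ, which forces $\eta=\lambda=-1\ne1$. The ring $k_{-1}[y,y']$ is free over its invariant subring $k[yy',y^2+y'^2]$ with basis $1,y,y',y^2-y'^2$. The other variables commute with these four elements up to scalars, so the same elements form a basis of $S$ over $S^{\langle g\rangle}$. $\square$

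The next argument adapts the homological proof of Chevalley's theorem (see [Sm]). Freeness over the fixed rings of subgroups takes the place of divided difference operators.

**Proposition 3.4.** *Let $S$ be any locally finite connected graded algebra, and let $R$ be a finite group of graded automorphisms with $|R|\ne0$ in $k$. Suppose $R$ is generated by subgroups $H$ such that $S$ is a free left $S^H$-module. Then $S$ is a free left $S^R$-module.*

*Proof.* The space $N=\operatorname{Tor}_1^{S^R}(k,S)$ is a graded $R$-module, bounded below, and $N^R=\operatorname{Tor}_1^{S^R}(k,S^R)=0$. It suffices to show that $N=0$.

For each of the given subgroups $H$, the kernel of the averaging map $S\to S^H$ is graded projective over $S^H$. It is therefore free, on generators of positive degrees $d_i$. Applying $\operatorname{Tor}_1^{S^R}(k,-)$ gives, as graded vector spaces,
$$N/N^H\cong\bigoplus_iN^H(-d_i).$$
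If $N\ne0$, its lowest nonzero component thus lies in $N^H$. This holds for every $H$, so that component lies in $N^R=0$, a contradiction. $\square$

*Proof of Theorem 0.5.* Suppose $G$ is generated by quasi-reflections. By Lemma 3.3 and Proposition 3.4, $S$ is free over $S^G$. A finite free resolution of $k$ over $S$ is then a free resolution over $S^G$, so $\operatorname{gldim}S^G<\infty$. By [KKZ2, Proposition 1.5(b)], this implication for all groups implies its converse. $\square$

## 4. Invariant subrings of filtered rings

*Proof of Theorem 0.1.* The subgroup $R$ is normal, and $S$ is free over $S^R$ on both sides by Lemma 3.3 and Proposition 3.4. So $S^R$ has finite global dimension. The bimodule $\Omega$ of the pair $(S,R)$ is a summand of $S$, hence projective on both sides. By Theorem 0.4, $S^R$ is Auslander-regular and GKdim-Macaulay. Thus $A^R$ satisfies (H).

*Step 1: $R\subset I$.* Let $W=k[G/I]$, placed in degree 0. The $S^R$-module $(S\otimes W)^R$ is a summand of a free module, so it has a homogeneous basis $\bar s_1,\dots,\bar s_r$. Lift these elements to $s_i\in(A\otimes W)^R$. The $s_i$ generate $(A\otimes W)^R$ over $A^R$, and hence generate $A\otimes W$ over $A$ by Lemma 1.2.

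The kernel of $S\otimes_{S^R}(S\otimes W)^R\to S\otimes W$ has no $R$-invariants. By Lemmas 3.1 and 3.3 it has dimension less than $n$. It lies in a free module, so it is zero. Thus the $\bar s_i$ are linearly independent over $S$, and
$$\deg\sum a_is_i=\max_i(\deg a_i+\deg s_i)\qquad(a_i\in A).$$
Consequently $1\otimes W$ is spanned over $k$ by the $s_i$ of degree 0. So $R$ acts trivially on $W$, that is, $R\subset I$.

*Step 2: (1)$\Leftrightarrow$(3).* For $g\notin R$ we have
$$Tr_{S^R}(g,t)=|R|^{-1}\sum_{h\in R}Tr_S(gh,t).$$
No $gh$ is the identity or a quasi-reflection, so the pole at $t=1$ has order at most $n-2$. In particular $G/R$ acts faithfully on $A^R$. By Lemma 3.1, both directions of Proposition 2.4 apply to this action. Its inertia subgroup is $I/R$, by Step 1 and the definition. Theorem 0.4 for $(A^R,G/R)$ now gives (1)$\Leftrightarrow$(3).

*Step 3: (2)$\Leftrightarrow$(3).* Apply Step 2 to the pair $(S,I)$. The quasi-reflections in $I$ generate $R$. The inertia subgroup of this pair is all of $I$, since $I$ fixes the augmentation. So (3) holds if and only if $S^I$ is Auslander-Gorenstein and GKdim-Macaulay. In particular (3) implies (2).

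Conversely, let $S^I$ be Gorenstein. By Proposition 2.3, its bimodule $\Omega$ has a minimal graded free resolution of finite length $d$. Nakayama's lemma gives $\operatorname{Ext}^d(\Omega,\Omega)\ne0$, so $d=0$. Thus $\Omega$ is projective on both sides, and Theorem 0.4 applies. $\square$

**Remark 4.1.** Hypotheses (a) and (b) were used only through Lemma 3.3. So Theorem 0.1 also holds for every $S$ satisfying (H), provided that $o(g)\le n-2$ for all $g\ne1$. We do not know whether it holds under (H) alone.

*Proof of Corollary 0.2.* In (E3), each $\eta$ is $1$ or one of the $p_{ij}$. So every $\eta$ is $1$, and $\operatorname{hdet}g=\det g|_V$. Sufficiency follows from Theorem 0.4. Only the first kind of quasi-reflection in Lemma 3.3 can occur. Hence $R=1$ when there are no pseudo-reflections, and necessity follows from Theorem 0.1. $\square$

*Proof of Theorem 0.3.* Let $k=\mathbb C$ and $D=k\langle x,y\rangle/(xy-\sqrt{-1}\,yx-1)$. The elements $X=x^4$ and $Y=y^4$ are central. The 16-dimensional algebra $\bar D=D/(X,Y)$ has the simple module $\bar D/\bar Dx$, with basis $1,y,y^2,y^3$. So $\bar D\cong M_4(k)$.

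Let $A$ be the iterated Ore extension obtained by adjoining elements $u,v$ that commute with $D$ and satisfy
$$uv-vu=x^4.$$
Give $x,y,u,v$ the filtration degrees $1,1,3,3$. Then $S$ is a skew polynomial ring. Let $\zeta$ be a primitive fifth root of unity, and let $G$ be generated by
$$g:(x,y,u,v)\mapsto(\zeta x,\zeta^{-1}y,\zeta^2u,\zeta^2v).$$
Then $\chi(g)=\zeta^4$. Equivariant modules are the modules graded by weights in $\mathbb Z/5$.

*Step 1: modules without invariants.* Suppose $M^G=0$. Any five consecutive weights include $0$, so $X$ and $Y$ kill $M$. Thus $M$ is a direct sum of weight shifts of the simple $\bar D$-module. Exactly one shift, say $E$, omits the weight $0$. The elements $u,v$ act as $D$-endomorphisms of nonzero weight, so they act as zero. Hence the equivariant modules without invariants are exactly the direct sums of copies of $E$. Let $E'$ be the corresponding right module.

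*Step 2: self-extensions of $E$.* The span $\mathfrak n$ of $u,v,X,Y$ is the direct sum of a Heisenberg Lie algebra and a line. The algebra $A$ is free over $U(\mathfrak n)$, and $A\otimes_{U(\mathfrak n)}k=\bar D\cong E\otimes E^*$. Since $\mathfrak nE=0$, we obtain isomorphisms of $G$-modules
$$\operatorname{Ext}^q_A(E,E)\otimes E\cong\operatorname{Ext}^q_A(\bar D,E)\cong H^q(\mathfrak n)\otimes E.$$
The character of $E$ vanishes nowhere, so $\operatorname{Ext}^q_A(E,E)\cong H_q(\mathfrak n)^*$.

A basis of $H_*(\mathfrak n)$ consists of $1,\ u,\ v,\ u\wedge X,\ v\wedge X,\ u\wedge v\wedge X$ and their products with $Y$. The weights are as follows.

| $q$ | 0 | 1 | 2 | 3 | 4 |
|---|---|---|---|---|---|
| weights of $H_q(\mathfrak n)$ | 0 | 1, 2, 2 | 1, 1, 3, 3 | 2, 2, 3 | 4 |

So the trivial character occurs in $\operatorname{Ext}^q_A(E,E)$ only for $q=0$, and $\chi^{-1}$ occurs only for $q=4$. The same holds for $E'$.

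The functor $\operatorname{Ext}^4_A(-,A)$ is a duality on finite dimensional modules, and the other $\operatorname{Ext}^i_A(-,A)$ vanish on them. So $E^\vee=\operatorname{Ext}^4_A(E,A)$ is simple, and Lemma 2.2 gives $E^\vee\cong E'\otimes\chi^{-1}$. Hence $T=(E^\vee)^G$ is a one-dimensional right $\Lambda$-module.

*Step 3: global dimension.* We compare Ext groups over $B$ and over $\Lambda=eBe$, in the manner of [APT]. Note that $\operatorname{Ext}_B=(\operatorname{Ext}_A)^G$. For equivariant $M,M'$ and $K=K(M)$, there is a long exact sequence
$$\operatorname{Ext}^p_B(K,M')\to\operatorname{Ext}^p_B(M,M')\to\operatorname{Ext}^p_\Lambda(M^G,M'^G)\to\operatorname{Ext}^{p+1}_B(K,M').$$
Write $H_qK=E^{b_q}$. Taking $M'=E$ and using Step 2 gives $b_q=\dim_k\operatorname{Ext}^q_B(M,E)$. This is zero for $q>4$. Since $\operatorname{gldim}B\le4$, we get $\operatorname{Ext}^p_B(K,M')=0$ for all $p>8$. Every $\Lambda$-module has the form $M^G$, so $\operatorname{gldim}\Lambda\le7$.

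For $M'=A$ the sequence becomes
$$T^{b_{p-4}}\to\operatorname{Ext}^p_A(M,A)^G\to\operatorname{Ext}^p_\Lambda(M^G,\Lambda)\to T^{b_{p-3}}\to\operatorname{Ext}^{p+1}_A(M,A)^G.\tag{E4}$$
Apply the right-hand version of (E4) to $M=E^\vee$. The groups $\operatorname{Ext}^p_{A^{op}}(E^\vee,A)^G$ all vanish, since $E^G=0$. By Step 2, $b_q\ne0$ exactly when $q=4$. Thus $j(T)=7$. So $\operatorname{gldim}\Lambda=7$, and $\Lambda$ is not GKdim-Macaulay. By Theorem 0.1, $S^I$ is not Gorenstein.

*Step 4: the Auslander condition.* Given a $\Lambda$-module $N$, take $M=A\otimes_\Lambda N$. Then $b_0=0$, and (E4) gives $j(N)\ge4-\dim N$. The same inequality holds for right modules.

Let $N'\subset\operatorname{Ext}^p_\Lambda(N,\Lambda)$ with $p\le7$. By (E4), $N'$ has a submodule of dimension at most $4-p$ whose quotient is a direct sum of copies of $T$. Both have grade at least $p$, so $j(N')\ge p$. $\square$

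Theorem 0.3 shows that a separate argument is needed to prove that $A^G$ is not Gorenstein. For a graded equivariant $S$-module $M$, put $[M]=\sum_i(-1)^i[\operatorname{Tor}^S_i(k,M)]$ in the representation ring of $G$. Its character is $g\mapsto c_M(g,1)$.

**Lemma 4.2.** *Suppose that $G$ fixes a homomorphism $\varepsilon:A\to k$ and that $A^G$ is Gorenstein. Then there are finitely many graded equivariant $S$-modules $M_q$ without invariants, and an integer $r$, such that $\sum_q(-1)^q[M_q]=\chi-r$.*

*Proof.* For an equivariant $A$-module $M$, put $[M]=\sum_i(-1)^i[\operatorname{Tor}^A_i(k_\varepsilon,M)]$. This is additive on exact sequences. Give $M$ a $G$-stable good filtration. An equivariant graded free resolution $S\otimes W_\bullet$ of $\operatorname{Gr}M$ lifts to a resolution $A\otimes W_\bullet$ of $M$. So $[M]=[\operatorname{Gr}M]$.

By Proposition 2.3, we can form $K(A\otimes\chi)$ from a finite projective resolution $P$ of $\Omega$. We have $[A\otimes\chi]=\chi$, and $G$ acts trivially on each $k_\varepsilon\otimes_\Lambda P_i$. So the modules $M_q=\operatorname{Gr}H_qK(A\otimes\chi)$ have the required property. $\square$

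## 5. Invariant subrings of quantum Weyl algebras

The algebra $A=A_m(q,p_{ij})$ of [GZ] has generators $x_i,y_i$ for $1\le i\le m$. Here $p_{ji}=p_{ij}^{-1}$. Put $z_i=1+(q^2-1)\sum_{j\ge i}x_jy_j$, so that $z_{m+1}=1$. The relations are
$$x_ix_j=p_{ij}q\,x_jx_i,\qquad y_iy_j=p_{ij}q^{-1}y_jy_i\qquad(i<j),$$
$$y_ix_j=p_{ij}^{-1}q\,x_jy_i\quad(i\ne j),\qquad y_ix_i-q^2x_iy_i=z_{i+1}.$$
It follows that $z_i=y_ix_i-x_iy_i$. The ordered monomials form a basis [GZ, 1.5].

The algebra is $\mathbb Z^m$-graded, with $x_i$ and $y_i$ in degrees $e_i$ and $-e_i$. Besides the standard filtration, we use the *weight filtration* given by $\deg x_i=\deg y_i=d_i$, where $d_1>\dots>d_m>0$ are odd integers. Its associated graded ring is a skew polynomial ring, so it satisfies (H).

**Lemma 5.1.** *If $q^2=1$, then $\operatorname{hdet}g=1$ for all $g\in G$.*

*Proof.* In this case the standard associated graded ring is a skew polynomial ring, in which $x_i$ and $y_i$ have opposite types. The standard symplectic form on $V=\bigoplus(kx_i\oplus ky_i)$ pairs $V_\gamma$ only with $V_{-\gamma}$, and on this pair it is the commutator in $A$. So $g$ preserves the form, and $\det g|_V=1$.

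It remains to show that the signs in (E3) multiply to 1. The $g$-orbit $O$ of a type $\gamma$ contributes $\eta_O^{\dim_kV_\gamma}$. If $O\neq -O$, the contributions of $O$ and $-O$ are equal and cancel. If $O=-O$ has length $c$, there are two cases. Either $-\gamma=\gamma$, and then $\dim_kV_\gamma$ is even. Or $-\gamma=g^{c/2}\gamma$, and then $\eta_O=\beta(-\gamma,\gamma)=1$. $\square$

**Lemma 5.2.** *Let $q^2\ne1$ and $g\in G$. Then $g$ preserves the weight filtration. On its associated graded ring, for each $i$, the map $g$ either preserves the lines $kx_i$ and $ky_i$ or exchanges them. Put $s_i=1$ or $s_i=-1$ accordingly. Then $s_i=-1$ requires $q^2=-1$, and*
$$\operatorname{hdet}g=\prod_js_j^{\,j-1}.$$

*Proof.* Work first in the standard associated graded ring, which is a $\mathbb Z^m$-graded domain. The generators $x_m,y_m$ are normal, and the last relation shows that the other generators are not. Each generator occurring in a normal linear form is its leading term for some ordering of $\mathbb Z^m$, and so is itself normal. Hence $g$ preserves $kx_m+ky_m$. Factoring out $x_m,y_m$ and repeating the argument, we find that in $A$
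$$g(x_i),\,g(y_i)\in k+V_i,\qquad\text{where } V_i=\sum_{j\ge i}(kx_j+ky_j).$$
So $g$ preserves the weight filtration and induces a graded automorphism of each quantum plane $y_ix_i=q^2x_iy_i$. Such an automorphism preserves or exchanges the two lines, and an exchange requires $q^2=-1$. Let $h_i$ be the product of its two nonzero matrix entries. By (E3), $\operatorname{hdet}g=\prod h_i$.

Let $\pi$ be the projection of $A$ onto $\mathbb Z^m$-degree zero, and put $c_i=\prod_{j\ge i}s_j$. We prove by descending induction that $h_i=c_{i+1}$ and $\pi(gz_i)=c_iz_i$. The induction starts from $gz_{m+1}=z_{m+1}$, and it gives the stated formula.

Put $(X,Y)=(gx_i,gy_i)$ if $s_i=1$, and $(X,Y)=(gy_i,gx_i)$ otherwise. Then $X=ax_i+u$ and $Y=by_i+v$, with $ab=h_i$ and $u,v\in k+V_{i+1}$. In both cases $YX-q^2XY=gz_{i+1}$. Comparing the $i$-th coordinates of degrees gives
$$y_iu=q^2uy_i,\qquad vx_i=q^2x_iv,\qquad vu-q^2uv=gz_{i+1}-h_iz_{i+1}.$$
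By the first two equations, $u$ and $v$ have no constant term. If $x_j$ occurs in $u$, then $p_{ij}=q^{-1}$. If $y_j$ occurs in $v$, then $p_{ij}=q$. These cannot both happen for the same $j$. So there are scalars $t_j$ with $\pi(vu)=\sum_{j>i}t_jx_jy_j$ and $\pi(uv)=\sum_{j>i}t_jy_jx_j$.

Applying $\pi$ to the third equation now gives
$$\sum_{j>i}t_j\big(z_{j+1}-(1+q^2)z_j\big)=(c_{i+1}-h_i)z_{i+1}.$$
The elements $z_{i+1},\dots,z_{m+1}$ are linearly independent. Considering the largest $j$ with $t_j\ne0$ shows that all $t_j$ vanish. Hence $h_i=c_{i+1}$, and $\pi(gz_i)=s_i\pi(YX-XY)=s_ih_iz_i=c_iz_i$. $\square$

*Proof of Theorem 0.6.* Suppose some $g\in G$ has $\operatorname{hdet}g\ne1$. By Lemmas 5.1 and 5.2, $q^2=-1\ne1$ and $s_j=-1$ for some even $j$. For $i<l$ and $a=p_{il}q$, the relations read
$$x_ix_l=a\,x_lx_i,\quad x_iy_l=a^{-1}y_lx_i,\quad y_ix_l=-a^{-1}x_ly_i,\quad y_iy_l=-a\,y_ly_i.$$
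An exchange at both $i$ and $l$ does not preserve these relations. An exchange at $l$ alone preserves them exactly when $p_{il}^2=-1$. An exchange at $i$ alone preserves them exactly when $p_{il}^2=1$. Hence $(*)$ holds. Theorem 0.4 now gives the first assertion.

Conversely, assume $(*)$. Define $g$ by
$$g(x_j)=2y_j,\qquad g(y_j)=\tfrac12x_j,\qquad g(x_i)=-x_i\quad(i<j),$$
and let it fix the other generators. It preserves the commutation relations above. It sends $z_i$ to $-z_i$ for $i\le j$ and fixes the other $z_i$, so it also preserves the remaining relations. Thus $g$ is an automorphism of order 2, and $\chi(g)=-1$ by Lemma 5.2. It fixes the homomorphism $\varepsilon$ that sends $x_m$ to $1$, $y_m$ to $\frac12$, and the other generators to $0$.

Let $G=\langle g\rangle$, and let $S$ be the associated graded ring of the weight filtration. Put $f_h=1/Tr_S(h,t)$ for $h\in G$. By (E3), $f_1=\prod(1-t^{d_i})^2$, while $f_g$ is divisible by $(1+t^{d_1})(1+t^{2d_j})$.

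Let $M$ be a graded equivariant $S$-module without invariants. Then $g$ acts on $M$ as $-1$, so (E2) gives
$$c_M(g,t)f_1(t)=-c_M(1,t)f_g(t).$$
Since $f_1$ vanishes to higher order than $f_g$ at $t=1$, we have $c_M(1,1)=0$. Since the $d_i$ are odd, $(1+t)(1+t^2)$ divides $f_g$ and is prime to $f_1$. So it divides $c_M(g,t)$ in $\mathbb Z[t^{\pm1}]$, and $4$ divides $c_M(g,1)$.

Suppose $A^G$ were Gorenstein. Evaluating the identity of Lemma 4.2 at $1\in G$ gives $r=1$. Evaluating it at $g$ then shows that $4$ divides $-2$, a contradiction. $\square$

The smallest exception is $m=2$ with $q=p_{12}=\sqrt{-1}$.

## 6. Invariant subrings of the enveloping algebras

**Proposition 6.1.** *Suppose that $S$ is a commutative polynomial ring and that $G$ fixes a homomorphism $A\to k$. If $A^G$ is Gorenstein, then it is Auslander-Gorenstein and GKdim-Macaulay.*

*Proof.* Replace $(A,G)$ by $(A^R,G/R)$. The associated graded ring is still a polynomial ring. By Step 2 of the proof of Theorem 0.1, its equivariant modules without invariants now have dimension at most $n-2$.

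Let $M$ be such a graded module, with equivariant free resolution $S\otimes W_\bullet$. This complex is exact off the support of $M$. There its determinant $S\otimes\bigotimes_i(\det W_i)^{(-1)^i}$ has a canonical nowhere vanishing section [KM], which is therefore $G$-invariant. The support has codimension at least 2, so the section extends without zeros to $\operatorname{Spec}S$. It is thus a nonzero constant. Hence the virtual representation $[M]$ has trivial determinant.

Taking determinants in Lemma 4.2 gives $\chi=1$, and Theorem 0.4 applies. $\square$

*Proof of Theorem 0.7.* The homomorphisms $U(L)\to k$ form the affine space $(L/[L,L])^*$, on which $G$ acts by affine maps. The barycenter of an orbit is a fixed point. So $I=G$ by Lemma 1.2, and the three conditions are equivalent by Theorem 0.1 and Proposition 6.1.

Now let $L$ be semisimple and $\operatorname{char}k=0$. Then $G$ acts by Lie algebra automorphisms [JZ, 6.1]. The nontrivial eigenline of a pseudo-reflection in $G$ would be a one-dimensional ideal of $L$. So there are no pseudo-reflections, and Corollary 0.2 gives the last assertion. $\square$

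**Remark 6.2.** The involution $x\mapsto-x^T$ of $\mathfrak{sl}_{r+1}$ has determinant $(-1)^{r(r+3)/2}$. Conjugation by a reflection acts on $\mathfrak{so}_{2r}$ with determinant $-1$. So in types $A_r$ with $r\equiv2,3\pmod4$ and $D_r$ with $r\ge4$, some $U(L)^G$ has infinite injective dimension. These are exactly the simple types missing from the list in [JZ, 0.5(2)], which therefore cannot be enlarged. For $\mathfrak{sl}_3$, [JZ, 6.8] showed only that the associated graded ring fails to be Gorenstein.
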